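# The inertial forward-backward algorithm for two nonconvex functions at and beyond the critical inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inertial forward-backward algorithm for the sum of a nonsmooth nonconvex function and a function with $L$-Lipschitz gradient. For step size $\alpha$ and inertial parameter $\beta$, convergence under the Kurdyka–Łojasiewicz (KL) property is known when $\alpha L+2\beta<1$. We prove that every semi-algebraic or definable objective admits a strictly larger range, $\alpha L+(2-\varepsilon)\beta\le1$ with $\beta>0$. The margin $\varepsilon$ is explicit and has the optimal order in a complexity parameter of the objective. Together with counterexamples, this determines the exact convergence regions for definable objectives and for KL objectives, and the two regions differ. For sparsity penalties and constraints we obtain the dimension-free range $\alpha L<(1-2\beta^2)/(1+\beta)$. For the $\ell_0$ penalty, every $\beta<1$ is admissible with a sufficiently small step size.

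## 1 Introduction

Forward-backward methods minimize a sum $f+g$ by combining a gradient step for the smooth term $g$ with a proximal step for the nonsmooth term $f$. Without convexity, convergence of the iterates is usually derived from the Kurdyka–Łojasiewicz property, a subgradient estimate, and a sufficient decrease at every iteration [1, 2, 4].

Inertial variants also use the previous displacement. The basic scheme is
$$x_{n+1}\in\operatorname{prox}_{\alpha f}\big(x_n-\alpha\nabla g(x_n)+\beta(x_n-x_{n-1})\big).\tag{1}$$
Let $\nabla g$ be $L$-Lipschitz. For convex $f$, Ochs, Chen, Brox and Pock [15] proved convergence when $\alpha L+2\beta<2$. Boţ, Csetnek and László [5] treated nonconvex $f$, allowing Bregman distances and variable parameters. For (1), their condition reads
$$\alpha L+2\beta<1.\tag{2}$$

Later work added several inertial terms [11, 12], blocks and variable metrics [14, 16], local results [13] and rates [8, 11]. When specialized to (1) with a general nonconvex $f$, these results still require (2). Larger inertial parameters have been justified when $f$ is weakly convex [13], under restricted isometry assumptions [18], or after adding an acceptance test or line search to the method [10, 19]. We know of no result that goes beyond (2) for the unmodified scheme and general semi-algebraic data.

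Our aim is to go beyond (2) and to find out how far this is possible. For the scheme (1), the results are as follows.

- If $f+g$ is definable and $\beta>0$, convergence holds for $\alpha L+(2-\varepsilon_K)\beta\le1$. Here $K$ measures the complexity of the sublevel sets and $\varepsilon_K$ is of order $K^{-4}$. The exponent $4$ is optimal.
- The scheme converges for all coercive definable objectives if and only if $\alpha L+2\beta\le1$ and $\alpha L<1$. It converges for all coercive KL objectives if and only if (2) holds.
- If $f$ depends only on the support of its argument, it suffices that $\alpha L<(1-2\beta^2)/(1+\beta)$. This is one case of a result for piecewise convex functions.
- For the $\ell_0$ penalty, every $\beta<1$ is admissible once $\alpha L$ is below a bound depending only on $\beta$.

In these ranges the usual regularized objective need not decrease. We replace sufficient decrease by an inequality summed over many iterations. The main observation is that the one-step estimate can be almost tight for a long time only if the iterates move almost along a line and jump over a barrier of the objective at each step. A definable function has a bounded number of such barriers along any line.

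The last section contains the counterexamples and applies the results to the two model problems of [5].

## 2 Preliminaries

We work in the Euclidean space $\mathbb R^m$. Let $\Phi:\mathbb R^m\to(-\infty,+\infty]$ be proper and lower semicontinuous. We write $[\Phi\le\ell]$ for its sublevel sets and $\partial\Phi$ for its limiting subdifferential. A point $x$ is *critical* if $0\in\partial\Phi(x)$. The indicator function of a set $S$ is denoted by $\iota_S$.

We use Fermat's rule and the formula $\partial(\Phi+h)=\partial\Phi+\nabla h$ for $h\in C^1$. We also use the closedness property: if $w_k\in\partial\Phi(x_k)$ and $(x_k,w_k,\Phi(x_k))\to(x,w,\Phi(x))$, then $w\in\partial\Phi(x)$.

**Definition 1.** The function $\Phi$ has the *KL property* at $\bar x\in\operatorname{dom}\partial\Phi$ if there are $\eta>0$, a neighborhood $U$ of $\bar x$, and a continuous concave function $\varphi:[0,\eta)\to[0,\infty)$, with $\varphi(0)=0$, of class $C^1$ and with $\varphi'>0$ on $(0,\eta)$, such that
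$$\varphi'(\Phi(x)-\Phi(\bar x))\operatorname{dist}(0,\partial\Phi(x))\ge1$$
for all $x\in U$ with $\Phi(\bar x)<\Phi(x)<\Phi(\bar x)+\eta$. It is a *KL function* if this holds at every point of $\operatorname{dom}\partial\Phi$.

**Definition 2.** We denote by $K(\Phi)$ the supremum of the number of connected components of
$$\{t\in\mathbb R:\operatorname{dist}(x+td,[\Phi\le\ell])\le r\}$$
over all $x,d\in\mathbb R^m$, $\ell\in\mathbb R$ and $r>0$.

For instance, a minimum of $k$ quasiconvex functions has $K(\Phi)\le k$. Below, *definable* means definable in an o-minimal structure on the real field. This covers semi-algebraic functions and functions built from them with $\exp$ and $\log$.

**Lemma 1.** *If $\Phi$ is definable, then it is a KL function and $K(\Phi)<\infty$.*

*Proof.* The first assertion is the nonsmooth KL theorem of [3]. The sets in Definition 2 are the fibers of one definable set, with parameters $(x,d,\ell,r)$. The number of connected components of the fibers of a definable set is uniformly bounded [6, 4.4]. ∎

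For the following class we will obtain larger parameter ranges.

**Definition 3.** Let $J\ge1$. A function $f$ is *piecewise convex with $J$ breaks* if
$$f(x)=\chi(Wx)+\sum_{i=1}^m f_i((Wx)_i),$$
where $W$ is orthogonal and, for some partitions $\mathcal P_i$ of $\mathbb R$ into at most $J+1$ intervals (single points allowed):

- $f_i:\mathbb R\to(-\infty,+\infty]$ is convex on each member of $\mathcal P_i$;
- $\chi:\mathbb R^m\to(-\infty,+\infty]$ is constant on each box $I_1\times\dots\times I_m$ with $I_i\in\mathcal P_i$.

The partition $(-\infty,0),\{0\},(0,\infty)$ shows that every function of the support of $Wx$ has two breaks. Examples are $\lambda\|Wx\|_0$, where $\|\cdot\|_0$ counts nonzero entries, and the indicator function of $\{\|x\|_0\le s\}$.

We end the section with an inequality for real sequences. Its proof is an instance of the Birman–Schwinger principle from spectral theory. Let $\rho_J(r)$ be the largest eigenvalue of the matrix $(r^{|i-j|})_{i,j=1}^J$.

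**Lemma 2.** *Suppose that*
$$A>2\beta>0,\qquad \rho_J(r)<\sqrt{A^2-4\beta^2},\qquad\text{where } r=\frac{A-\sqrt{A^2-4\beta^2}}{2\beta}.\tag{3}$$
*Then there is $\delta_0>0$ such that, for all $z\in\ell^2(\mathbb Z)$ and all $B\subset\mathbb Z$ with $|B|\le J$,*
$$A\sum_j z_j^2-\sum_{j\in B}z_j^2-2\beta\sum_j z_jz_{j+1}\ge\delta_0\sum_j z_j^2.$$

*Proof.* We may assume that $B=\{n_1<\dots<n_J\}$. The operator $(Mz)_j=Az_j-\beta(z_{j-1}+z_{j+1})$ satisfies $M\ge(A-2\beta)I$. Since $\beta(r+1/r)=A$, its inverse has entries $r^{|i-j|}/\sqrt{A^2-4\beta^2}$.

Let $P$ be the coordinate projection onto $B$. We have $r^{|n_i-n_j|}\le r^{|i-j|}$, and the norm of a nonnegative matrix is monotone in its entries. Hence
$$\|PM^{-1}P\|\le\kappa:=\rho_J(r)/\sqrt{A^2-4\beta^2}<1.$$
It follows that $\|Pz\|^2\le\kappa\langle Mz,z\rangle$, and we can take $\delta_0=(1-\kappa)(A-2\beta)$. ∎

**Remark 3.** We will use $A=2-\alpha L$. Note that $\rho_1=1$, $\rho_2=1+r$ and $\sqrt{A^2-4\beta^2}=\beta(1-r^2)/r$. For $J=2$, condition (3) therefore means $r<\beta/(1+\beta)$. Thus, for $\beta>0$, (3) is equivalent to
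$$\alpha L<2-\sqrt{1+4\beta^2}\quad(J=1),\qquad\qquad \alpha L<\frac{1-2\beta^2}{1+\beta}\quad(J=2).\tag{4}$$
For every $J$, the open condition (3) holds whenever $\beta>0$ and $\alpha L+2\beta\le1$. Indeed, in that case $\beta(1-r)^2/r=A-2\beta\ge1$, while row sums give $\rho_J(r)<(1+r)/(1-r)$.

## 3 The forward-backward algorithm

We consider the following problem.

**Problem 1.** Minimize $\Phi=f+g$ over $\mathbb R^m$. Here $f:\mathbb R^m\to(-\infty,+\infty]$ is proper and lower semicontinuous, $g:\mathbb R^m\to\mathbb R$ has an $L$-Lipschitz gradient, and $\Phi$ is bounded below.

Let $F:\mathbb R^m\to\mathbb R$ be $\sigma$-strongly convex with $L_F$-Lipschitz gradient. For a differentiable function $h$, put $D_h(u,x)=h(u)-h(x)-\langle\nabla h(x),u-x\rangle$. The algorithm is that of [5].

**Algorithm 1.** Take $x_0,x_1\in\mathbb R^m$ and bounded sequences $\alpha_n\ge\underline\alpha>0$ and $\beta_n\ge0$. With $d_n=x_n-x_{n-1}$, choose for $n\ge1$
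$$x_{n+1}\in\operatorname*{argmin}_{u}\big\{D_F(u,x_n)+\alpha_n\langle u,\nabla g(x_n)\rangle-\beta_n\langle u,d_n\rangle+\alpha_nf(u)\big\}.$$

For $F=\frac12\|\cdot\|^2$ and constant parameters, this is (1). Set
$$a_n=\frac\sigma{\alpha_n}-L,\qquad b_n=\frac{\beta_n}{\alpha_n},\qquad\mu=\sup_nb_n,\qquad\Lambda=\max\Big\{\frac{L_F}{\underline\alpha}+L,\ \mu\Big\}.$$
We prove convergence under each of the following four conditions.

**(C1)** $\inf_n(a_n-b_n)>\mu$.

**(C2)** $\mu>0$, $K(\Phi)\le K$ for an integer $K\ge1$, and
$$\inf_n(a_n-b_n)\ge(1-\varepsilon_K)\mu,\qquad\text{where }\ \varepsilon_K=\frac{(\mu/\Lambda)^2}{5\cdot10^4K^4}.$$

**(C3)** $F=\frac12\|\cdot\|^2$, $f$ is piecewise convex with $J$ breaks, and there are $\alpha,\beta>0$ such that $\alpha_n\le\alpha$ for all $n$, $\mu\le\beta/\alpha$, and (3) holds with $A=2-\alpha L$.

**(C4)** $F=\frac12\|\cdot\|^2$, $f=\lambda\|W\cdot\|_0$ with $\lambda>0$ and $W$ orthogonal, $\alpha_n\equiv\alpha$, $\beta_n\equiv\beta\in(0,1)$, and $\alpha L\le10^{-6}(1-\beta)^9$.

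Condition (C1) is the classical regime and reduces to (2) for the scheme (1). The other three conditions are new. For constant parameters, the inequality in (C2) reads $\alpha L+(2-\varepsilon_K)\beta\le\sigma$.

Put $h_n=F/\alpha_n-g$. Its gradient is $\Lambda$-Lipschitz, and
$$\frac{a_n}2\|u-x\|^2\le D_{h_n}(u,x)\le\frac\Lambda2\|u-x\|^2.$$
The iteration says that $x_{n+1}$ minimizes
$$Q_n(u)=\Phi(u)+D_{h_n}(u,x_n)-b_n\langle u-x_n,d_n\rangle.$$
Each of the four conditions implies $a_n>0$. So $Q_n$ is coercive, the iterates exist, and $\Phi(x_n)$ is finite for $n\ge2$. For such $n$ we define the slack
$$s_n=Q_n(x_n)-Q_n(x_{n+1})\ge0.$$

**Lemma 4.** *For $n\ge2$ and $u\in\mathbb R^m$,*
$$\Phi(x_n)-\Phi(x_{n+1})\ge s_n+\frac{a_n}2\|d_{n+1}\|^2-b_n\langle d_{n+1},d_n\rangle,\tag{5}$$
$$\Phi(u)\ge\Phi(x_n)-s_n+b_n\langle u-x_n,d_n\rangle-\frac\Lambda2\|u-x_n\|^2,\tag{6}$$
$$\operatorname{dist}(0,\partial\Phi(x_n))\le\Lambda(\|d_n\|+\|d_{n-1}\|).\tag{7}$$

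*Proof.* We have $Q_n(u)\ge Q_n(x_{n+1})=\Phi(x_n)-s_n$. The two bounds on $D_{h_n}$ give (5) and (6). Fermat's rule for $Q_{n-1}$ gives
$$b_{n-1}d_{n-1}-\nabla h_{n-1}(x_n)+\nabla h_{n-1}(x_{n-1})\in\partial\Phi(x_n),$$
which proves (7). ∎

Our substitute for sufficient decrease is the following property.

**(D)** There are $\delta>0$, $C\ge0$ and $n_0\ge2$ such that
$$\Phi(x_q)+\delta\sum_{j=p+1}^q\|d_j\|^2\le\Phi(x_p)+C\|d_p\|^2\qquad\text{for all }q\ge p\ge n_0.$$

Let $E_n=\Phi(x_n)+\frac\mu2\|d_n\|^2$. Inequality (5) can be rewritten as
$$E_n-E_{n+1}\ge s_n+\frac{b_n}2\|d_{n+1}-d_n\|^2+\frac{\mu-b_n}2\|d_n\|^2+\frac{a_n-b_n-\mu}2\|d_{n+1}\|^2.\tag{8}$$
Under (C1), summing (8) gives (D).

Under (C2), the last term in (8) may be negative, and we only obtain
$$\Delta_n:=E_n-E_{n+1}+\frac{\varepsilon_K\mu}2\|d_{n+1}\|^2\ge s_n+\frac{b_n}2\|d_{n+1}-d_n\|^2+\frac{\mu-b_n}2\|d_n\|^2\ge0.\tag{9}$$
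The next lemma is the key step. It shows that $K$ consecutive terms $\Delta_j$ cannot all be small. Put
$$\nu=\frac\mu{100\Lambda}\le\frac1{100},\qquad\gamma=\frac{\mu\nu^2}{4K^3},\qquad\text{so that}\qquad\varepsilon_K=\frac{\nu^2}{5K^4}.$$

**Lemma 5.** *Under (C2), for every $n\ge2$,*
$$\sum_{j=n}^{n+K-1}\Delta_j\ge\gamma\|d_n\|^2.$$

*Proof.* Let $h=\|d_n\|$ and suppose that the sum is less than $\gamma h^2$. In particular, $h>0$.

*Step 1: the iterates stay close to a line.* We claim that
$$\|d_j-d_n\|\le\frac{\nu h}K\quad(n\le j\le n+K),\qquad b_j\ge\frac\mu2\quad(n\le j<n+K).\tag{10}$$
Assume that the first inequality holds for the indices $n,\dots,j$, where $j<n+K$. For $n\le i\le j$ we then have $\|d_i\|\ge h/2$, so (9) gives $\mu-b_i<8\gamma\le\mu/2$. Using (9) again, $\|d_{i+1}-d_i\|^2\le4\Delta_i/\mu$. By the Cauchy–Schwarz inequality,
$$\|d_{j+1}-d_n\|^2\le\frac{4K\gamma h^2}\mu=\frac{\nu^2h^2}{K^2}.$$
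This proves (10) by induction. Summation yields
$$\|x_{n+i}-(x_n+id_n)\|\le\nu h\qquad(0\le i\le K).\tag{11}$$

*Step 2: their values are almost equal.* Let $n\le j\le n+K$. By (10),
$$\|d_j\|^2\le2h^2\qquad\text{and}\qquad\big|\|d_j\|^2-h^2\big|\le3\nu h^2.$$
The definition of $\Delta_i$ gives
$$|E_j-E_n|\le\max\{\gamma,\varepsilon_K\mu K\}h^2\le\tfrac12\mu\nu h^2.$$
Hence $|\Phi(x_j)-\Phi(x_n)|\le2\mu\nu h^2$. With $\ell=\Phi(x_n)+2\mu\nu h^2$, we get
$$\ell-4\mu\nu h^2\le\Phi(x_j)\le\ell.\tag{12}$$

*Step 3: consecutive iterates are separated by a barrier.* Let $0\le i<K$ and $j=n+i$. Take any $u$ within distance $\nu h$ of $x_n+(i+50\nu)d_n$. By (11), $u-x_j=50\nu d_n+w$ with $\|w\|\le2\nu h$. Thus $\|u-x_j\|\le52\nu h$, and (10) gives
$$\langle u-x_j,d_j\rangle\ge\big(50\nu(1-\nu)-2\nu(1+\nu)\big)h^2\ge47\nu h^2.$$
We also have $s_j\le\gamma h^2\le\mu\nu h^2$, $b_j\ge\mu/2$ and $\Lambda\nu=\mu/100$. Therefore (6) and (12) imply
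$$\Phi(u)\ge\ell+\Big(-4-1+\frac{47}2-\frac{52^2}{200}\Big)\mu\nu h^2>\ell.$$

Now consider the set $\{t:\operatorname{dist}(x_n+td_n,[\Phi\le\ell])\le\nu h\}$. By (11) and (12), it contains $0,1,\dots,K$. Since $[\Phi\le\ell]$ is closed, Step 3 shows that it omits $i+50\nu\in(i,i+1)$ for $0\le i<K$. It has at least $K+1$ components, contradicting $K(\Phi)\le K$. ∎

**Proposition 6.** *Condition (C2) implies (D).*

*Proof.* Fix $q\ge p\ge2$, and put $S=\sum_{j=p}^{q-1}\Delta_j$ and $\Sigma=\sum_{j=p}^q\|d_j\|^2$. Summing Lemma 5 gives
$$\sum_{p\le n\le q-K}\|d_n\|^2\le KS/\gamma.$$

At most $K$ terms of $\Sigma$ remain. Distinguishing the cases $b_j\ge\mu/2$ and $b_j<\mu/2$ in (9), we find in both
$$\|d_j\|\le\|d_{j+1}\|+2\sqrt{\Delta_j/\mu}.$$
Each remaining term is therefore at most $2\|d_q\|^2+8KS/\mu$. Consequently,
$$\Sigma\le\Big(\frac{4K^4}{\nu^2}+8K^2\Big)\frac S\mu+2K\|d_q\|^2\le\frac S{\varepsilon_K\mu}+2K\|d_q\|^2.$$
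Now use $S\le E_p-E_q+\frac12\varepsilon_K\mu\Sigma$ and $2K\varepsilon_K\le\frac12$. We obtain
$$\tfrac12\varepsilon_K\mu\Sigma\le E_p-E_q+\tfrac\mu2\|d_q\|^2=\Phi(x_p)+\tfrac\mu2\|d_p\|^2-\Phi(x_q).\qquad∎$$

For piecewise convex functions, the barriers can be counted one coordinate at a time.

**Proposition 7.** *Condition (C3) implies (D).*

*Proof.* After an orthogonal change of variables, $W=I$. Fix $n\ge2$ and let $y=x_n+\beta_nd_n-\alpha_n\nabla g(x_n)$. Up to a constant,
$$Q_n(u)=\chi(u)+\sum_iq_i(u_i),\qquad q_i(t)=f_i(t)+\frac{(t-y_i)^2}{2\alpha_n}.$$
Set $\xi_{n+1,i}=0$ if $x_{n,i}$ and $x_{n+1,i}$ lie in the same member of $\mathcal P_i$, and $\xi_{n+1,i}=1$ otherwise.

If $\xi_{n+1,i}=0$, then $x_{n+1,i}$ minimizes $q_i$ on that common interval, because $\chi$ is constant on boxes. Strong convexity gives
$$q_i(x_{n,i})-q_i(x_{n+1,i})\ge\frac{d_{n+1,i}^2}{2\alpha_n}.$$
Form $u$ from $x_n$ by replacing all these coordinates with those of $x_{n+1}$. Then $u$ lies in the same box as $x_n$, so
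$$s_n\ge Q_n(x_n)-Q_n(u)\ge\frac1{2\alpha_n}\sum_i(1-\xi_{n+1,i})d_{n+1,i}^2.$$
Inserting this into (5), and writing $t_+=\max\{t,0\}$, we get
$$2\alpha\big(\Phi(x_n)-\Phi(x_{n+1})\big)\ge\sum_i\Big[(A-\xi_{n+1,i})d_{n+1,i}^2-2\beta(d_{n,i}d_{n+1,i})_+\Big].$$

Sum over $p\le n<q$, where $2\le p<q$, and fix $i$. Split the nonzero numbers among $d_{p+1,i},\dots,d_{q,i}$ into maximal runs of consecutive terms of the same sign. Products between different runs contribute nothing. During a run the coordinate is strictly monotone, so $\xi_{j,i}=1$ at most $J$ times. Apply Lemma 2 to each run, extended by zeros. The contribution of coordinate $i$ is then at least
$$\delta_0\sum_{j=p+1}^qd_{j,i}^2-2\beta|d_{p,i}d_{p+1,i}|\ge\frac{\delta_0}2\sum_{j=p+1}^qd_{j,i}^2-\frac{2\beta^2}{\delta_0}d_{p,i}^2.$$
Summing over $i$ proves (D). ∎

For hard thresholding we count the changes of the support instead.

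**Proposition 8.** *Condition (C4) implies (D).*

*Proof.* An orthogonal change of variables and a rescaling, which preserve $\alpha$, $\beta$ and $L$, reduce the problem to $W=I$ and $2\alpha\lambda=1$. Put
$$v_n=-\alpha\nabla g(x_n),\qquad y_n=x_n+\beta d_n+v_n.$$
For each coordinate $i$, either $x_{n+1,i}=y_{n,i}$ and $|y_{n,i}|\ge1$, or $x_{n+1,i}=0$ and $|y_{n,i}|\le1$. Since $\nabla g$ is $L$-Lipschitz,
$$\alpha\big(g(x_{n+1})-g(x_n)\big)\le-\Big(1-\frac{\alpha L}2\Big)\|d_{n+1}\|^2+\beta\langle d_n,d_{n+1}\rangle+\langle x_{n+1}-y_n,d_{n+1}\rangle.\tag{13}$$

Let $\zeta=1-\beta$, $c=\zeta^2/12$ and $T=\lceil48^2\zeta^{-6}\rceil$. Then
$$Tc^2\ge16/\zeta^2,\qquad(\alpha L)^2\le T^{-3},\qquad\alpha L\le\zeta/2.$$
Fix $q$ and put $\Sigma=\sum_{j=2}^q\|d_j\|^2$. Below, $O(1)$ denotes a bound independent of $q$.

Let $H$ be the number of pairs $(n,i)$ with $1\le n<q$ and $x_{n,i}\ne0=x_{n+1,i}$. Only these pairs contribute to the last term in (13). Each contributes at most $|d_{n+1,i}|\le\frac\zeta4d_{n+1,i}^2+\frac1\zeta$. The function $g$ is bounded below because $f$ is bounded. Summing (13) thus gives
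$$\frac\zeta2\Sigma\le\frac H\zeta+O(1).\tag{14}$$

Call $(s,i)$ an *exit* if $T+2\le s\le q-T$ and $x_{s,i}=0\ne x_{s+1,i}$. Arrivals at zero and departures from zero alternate, so $H$ is at most the number of exits plus $O(1)$. Call an exit *calm* if $|v_{j,i}-v_{s,i}|\le c$ whenever $|j-s|\le T$.

An exit that is not calm satisfies
$$\sum_{j=s-T+1}^{s+T}(v_{j,i}-v_{j-1,i})^2\ge c^2/T.$$
Each pair $(j,i)$ occurs in at most $2T$ such sums, and $\|v_j-v_{j-1}\|\le\alpha L\|d_j\|$. The number of these exits is therefore at most $2T^2(\alpha L)^2\Sigma/c^2\le2\Sigma/(Tc^2)$.

Now consider a calm exit. We drop the index $i$ and assume by symmetry that $x_{s+1}\ge1$.

*Case 1: $v_s\ge2c$.* Then $v_j\ge c$ for $|j-s|\le T$. For such $j$, the inequalities $x_j\ge1$ and $d_j\ge0$ imply $x_{j+1}=y_j\ge x_j+c$. Hence $x_j>0$ and $d_j\ge c$ for $s<j\le s+T$.

*Case 2: $v_s<2c$.* Then $v_j\le3c$ for $|j-s|\le T$. From $y_s\ge1$ we get $d_s\ge(1-3c)/\beta$, so $x_{s-1}=-d_s<0$. From $y_{s-1}\ge-1$ we get
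$$\beta d_{s-1}\ge d_s-1-3c\ge\zeta-6c\ge\zeta/2.$$
If $s-T<j<s$, $x_j<0$ and $d_j\ge\zeta/2$, then $x_{j-1}<0$ and
$$\beta d_{j-1}=d_j-v_{j-1}\ge\zeta/2-\zeta^2/4\ge\beta\zeta/2.$$
By backward induction, $x_j<0$ and $d_j\ge\zeta/2\ge c$ for $s-T\le j<s$.

In both cases, $s$ is adjacent to a block of $T$ indices on which $x_j\ne0$ and $|d_j|\ge c$. Since $x_s=0$, each index lies in at most two such blocks for a given coordinate. So there are at most $2\Sigma/(Tc^2)$ calm exits.

Altogether, $H\le4\Sigma/(Tc^2)+O(1)\le\zeta^2\Sigma/4+O(1)$. Then (14) gives $\Sigma=O(1)$, and so $d_n\to0$. For $n\ge2$, a change of support forces $\|d_{n+1}\|\ge1$. The support is therefore eventually constant. From then on, $f(x_n)$ is constant and the last term in (13) vanishes. Summing (13) gives (D) with $\delta=(\zeta-\alpha L/2)/\alpha$ and $C=\beta/(2\alpha)$. ∎

**Lemma 9.** *Assume (D). Then $\sum_n\|d_n\|^2<\infty$, and $\Phi(x_n)$ converges to a finite limit $\Phi^*$. Every cluster point $\bar x$ of $(x_n)$ is critical and satisfies $\Phi(\bar x)=\Phi^*$. If $\Phi$ is coercive, then $(x_n)$ is bounded.*

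*Proof.* Taking $p=n_0$ in (D) gives square summability and an upper bound on $\Phi(x_q)$. The latter proves the last assertion. Moreover, $\limsup_q\Phi(x_q)\le\Phi(x_p)+C\|d_p\|^2$ for every $p\ge n_0$. Taking the lower limit in $p$ shows that the values converge.

Let $x_{n_k}\to\bar x$. Passing to the limit in $Q_{n_k-1}(x_{n_k})\le Q_{n_k-1}(\bar x)$ gives $\Phi^*\le\Phi(\bar x)$. Lower semicontinuity gives the reverse inequality. Criticality follows from (7) and the closedness property of $\partial\Phi$. ∎

We can now prove the main result. The proof adapts the finite length argument of [1, 2], with the tail of the series $\sum\|d_n\|^2$ as the decreasing quantity. Other KL analyses without monotone descent can be found in [9, 17].

**Theorem 10.** *In the setting of Problem 1, let $(x_n)$ be generated by Algorithm 1, and assume one of (C1)–(C4). Suppose that $(x_n)$ has a cluster point $\bar x$ at which $\Phi$ has the KL property. Then:*

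*(a) $\sum_n\|x_{n+1}-x_n\|<\infty$;*

*(b) $x_n\to\bar x$, and $\bar x$ is a critical point of $\Phi$;*

*(c) if the KL property holds with $\varphi(s)=cs^{1-\theta}$, then the convergence is R-linear for $\theta=\frac12$, and $\|x_n-\bar x\|=O(n^{-(1-\theta)/(2\theta-1)})$ for $\theta\in(\frac12,1)$.*

*Proof.* Property (D) holds by (8) and Propositions 6–8, so Lemma 9 applies. Put
$$R_n=\sum_{j\ge n}\|d_j\|^2,\qquad t_n=(R_{n-1}-R_{n+1})^{1/2}=(\|d_{n-1}\|^2+\|d_n\|^2)^{1/2}.$$
If some $R_n$ vanishes, the sequence is eventually constant. So assume that $R_n>0$ for all $n$. Letting $q\to\infty$ in (D) gives, with $C'=C+\delta$,
$$\delta R_{n-1}\le\Phi(x_n)-\Phi^*+C't_n^2\qquad(n\ge n_0).\tag{15}$$
For small $s\ge0$, define the increasing concave function
$$\psi(s)=\frac{4\Lambda}\delta\,\varphi\Big(\frac{\delta s}2\Big)+2\sqrt{\frac{2C's}\delta}.$$
We claim that, for all large $n$ with $x_n\in U$,
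$$\psi'(R_{n-1})\,t_n\ge1.\tag{16}$$
If $C't_n^2\ge\delta R_{n-1}/2$, this follows from the second term of $\psi$. Otherwise, (15) gives $\Phi(x_n)-\Phi^*>\delta R_{n-1}/2$. The KL inequality, the monotonicity of $\varphi'$ and (7) then give $2\Lambda\varphi'(\delta R_{n-1}/2)\,t_n\ge1$. This proves (16).

By concavity, for the same indices,
$$\|d_n\|\le t_n\le\psi'(R_{n-1})t_n^2\le\psi(R_{n-1})-\psi(R_{n+1}).\tag{17}$$

Choose $r>0$ with $B(\bar x,3r)\subset U$. Choose $p$ large, with $\|x_p-\bar x\|<r$, $2\psi(R_p)<r$, and $\|d_n\|<r$ for all $n\ge p$. Then $x_{p+1}\in B(\bar x,3r)$. If $x_{p+1},\dots,x_q$ lie in this ball, (17) gives
$$\sum_{n=p+1}^q\|d_n\|\le2\psi(R_p)<r.$$
Hence $\|x_q-\bar x\|<2r$, and $x_{q+1}$ also lies in the ball. By induction the bound holds for every $q$. This proves (a), and (b) follows.

For (c), we have $\psi'(s)=O(s^{-\theta})$ as $s\downarrow0$. So (16) gives $R_{n-1}-R_{n+1}\ge c'R_{n-1}^{2\theta}$ for some $c'>0$ and all large $n$. If $\theta=\frac12$, then $R_n$ decays geometrically. If $\theta>\frac12$, the convexity of $s\mapsto s^{1-2\theta}$ gives
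$$R_{n+1}^{1-2\theta}-R_{n-1}^{1-2\theta}\ge(2\theta-1)c',$$
whence $R_n=O(n^{-1/(2\theta-1)})$. In both cases we conclude with $\|x_n-\bar x\|\le2\psi(R_n)=O(R_n^{1-\theta})$. ∎

Combining the theorem with Lemmas 1 and 9 gives the following.

**Corollary 11.** *Let $\Phi$ be coercive and definable, for example semi-algebraic, and put $K=K(\Phi)$. Let $\alpha_n\equiv\alpha$ and $\beta_n\equiv\beta>0$ satisfy*
$$\alpha L+(2-\varepsilon_K)\beta\le\sigma.$$
*Then every sequence generated by Algorithm 1 has finite length and converges to a critical point of $\Phi$. In particular, this holds whenever $\alpha L+2\beta\le\sigma$, with no knowledge of $K$.*

**Remark 12.** Case (C1) of Theorem 10 contains the main theorem of [5]. The parameter condition there implies $\inf_na_n>2\mu$, and hence (C1). That theorem also assumes that $\Phi$ is coercive and that a function $H(x,y)=\Phi(x)+M\|x-y\|^2$ is KL. Since $\partial H(x,x)=\partial\Phi(x)\times\{0\}$, the function $\Phi$ is then KL as well. In the classical regime, the rates in (c) are known [8, 11].

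## 4 Examples

Throughout this section, $F=\frac12\|\cdot\|^2$ and the parameters are constant.

### 4.1 Optimality of the parameter ranges

Fix $\alpha>0$, $\beta\ge0$ and $L\ge0$. We say that (1) *converges on a class* if every sequence it generates converges, for every instance of Problem 1 whose objective is coercive and belongs to that class.

**Theorem 13.**

*(a) The scheme (1) converges on the class of definable functions if and only if $\alpha L+2\beta\le1$ and $\alpha L<1$. The same holds for the class of semi-algebraic functions.*

*(b) The scheme (1) converges on the class of KL functions if and only if $\alpha L+2\beta<1$.*

*Proof.* Sufficiency follows from Theorem 10 and Corollary 11. For necessity, identify $\mathbb R^2$ with $\mathbb C$. Given a nonempty compact set $S$ and $L'\in[0,L]$, let $g=\frac{L'}2|\cdot|^2$ and $f=\iota_S-g$. Then $\Phi=\iota_S$ is coercive. It is a KL function because it is constant on its domain. If $\alpha L'<1$, the iteration becomes
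$$x_{n+1}\in P_S(x_n+\tau d_n),\qquad\tau=\frac\beta{1-\alpha L'},\tag{18}$$
where $P_S$ denotes the set of nearest points in $S$. The examples in cases I–III below are semi-algebraic.

*I. $\beta=0$ and $\alpha L\ge1$.* Take $S=\{-1,1\}$ and $L'=1/\alpha$. Then $Q_n=\iota_S$, so $x_n=(-1)^n$ is admissible.

*II. $\beta>1$.* On $\mathbb R$, take instead $g=0$ and $f(x)=\frac{\beta-1}{2\alpha}x^2$. The iteration is $x_{n+1}=(1+1/\beta)x_n-x_{n-1}$. Its characteristic roots are nonreal and have modulus one, so its nonzero solutions do not converge.

*III. $0<\beta\le1$ and $\alpha L+2\beta>1$.* We use a cycle on the roots of unity, a device employed in [7] for the smooth heavy-ball method. Choose $L'$ with $1-\alpha L'=\max\{\beta,1-\alpha L\}$, so that $\tau\in(\frac12,1]$. Choose $N\ge6$ such that $\phi=2\pi/N$ satisfies $2\tau\cos\phi\ge1$. Let $S=V_N$ be the set of $N$-th roots of unity.

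For $x_n=e^{in\phi}$ we have $x_n+\tau d_n=wx_n$, where $w=1+\tau-\tau e^{-i\phi}$. Here $\operatorname{Re}w\ge1$, $0\le\operatorname{Im}w\le\phi$, and
$$\operatorname{Im}(we^{-i\phi/2})=\sin(\phi/2)\,(2\tau\cos\phi-1)\ge0.$$
Thus $\arg w\in[\phi/2,\phi]$, and the periodic sequence $(x_n)$ satisfies (18).

*IV. $\beta>0$ and $\alpha L+2\beta=1$.* This case is needed only for (b). Take $L'=L$, so that $\tau=\frac12$. Let $e_k=(-1/4)^k$ and $\omega_k=(1+(-1)^ki)/2$. Start from $x_0=0$. Stage $k=0,1,\dots$ consists of $2\cdot4^k$ steps equal to $e_k$, followed by the three steps $e_k\omega_k$, $e_k\omega_k^2$, $e_k\omega_k^3$.

The sequence runs back and forth along horizontal rows of length $2$, joined by turns of summable size. It is bounded and does not converge. Let $S$ be the closure of its range.

Since $\omega_k^4=-1/4$, every ratio $d_{n+1}/d_n$ equals $1$ or $(1\pm i)/2$. So $x_{n+1}$ lies on the boundary of the open disc $B_n=B(x_n+d_n/2,|d_n|/2)$. It remains to check that $B_n\cap S=\emptyset$.

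Normalize stage $k$ by a translation, a dilation and, for odd $k$, a reflection in a vertical line, so that its row has step $1$ and ends at $0$. Its discs are then among
$$B\big(j+\tfrac12,\tfrac12\big)\ \ (j=0,-1,\dots),\quad B\big(\tfrac{3+3i}4,\tfrac{\sqrt2}4\big),\quad B\big(\tfrac{2+5i}4,\tfrac14\big),\quad B\big(\tfrac{1+11i}8,\tfrac{\sqrt2}8\big).$$
All of them lie in the strip $-\frac12<\operatorname{Im}z<\frac{25}{16}$. Every point of $S$ in this strip is one of the following:

- a nonpositive integer;
- $\frac{1+i}2$ or $\frac12+i$;
- $\frac{1-j+5i}4$ for an integer $j\ge0$;
- a point with $\operatorname{Re}z\le-\frac74$ and $\operatorname{Im}z\ge\frac{11}8$.

None of these lies in any of the listed open discs. Hence $(x_n)$ satisfies (18). ∎

The polygons also show that the margin in (C2) has the right order.

**Proposition 14.** *There is an absolute constant $C_0$ with the following property. For every sufficiently large $K$, the scheme (1) has a nonconstant periodic orbit for some coercive semi-algebraic objective with $K(\Phi)\le K$, and for parameters $\alpha=1$, $L=0$, $\beta\in(\frac12,1]$ satisfying*
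$$\alpha L+(2-C_0K^{-4})\beta\le1.$$

*Proof.* Take $f=\iota_{V_N}$, $g=0$ and $\beta=1/(2\cos(2\pi/N))$. Case III above gives a periodic orbit. We have $(2-\varepsilon)\beta=1$ with
$$\varepsilon=2-2\cos(2\pi/N)\le4\pi^2/N^2.$$
It suffices to prove that $K(\iota_{V_N})=O(\sqrt N)$, since we may then take $N$ proportional to $K^2$.

Fix a line and $r>0$. The number of components in Definition 2 is at most the number of points $z$ on the line with $\operatorname{dist}(z,V_N)=r$. The Voronoi cells of $V_N$ are sectors of angle $2\pi/N$, and each contains at most two such points. A line through the origin is covered by two sectors, so assume that the line has distance $R_0>0$ from the origin. Then $|z|=R_0/\cos\vartheta$, where $\vartheta\in(-\pi/2,\pi/2)$ is the polar angle measured from the normal to the line.

Let $\omega\in[0,\pi/N]$ be the angle between $z$ and a nearest vertex. Then $|z|^2-2|z|\cos\omega+1=r^2$. So $|z|$ belongs to one of two branches,
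$$R_+(\omega)=\cos\omega+\sqrt{r^2-\sin^2\omega}\qquad\text{or}\qquad\frac{1-r^2}{R_+(\omega)}.$$
We have $R_+\ge\frac12$, and any two values of $R_+$ differ by at most $2\pi/N$. On either branch, the ratio of two radii is therefore at least $1-4\pi/N$. For two points on the same branch with $0\le\vartheta\le\vartheta'$, this gives
$$\cos(\vartheta'-\vartheta)\ge\frac{\cos\vartheta'}{\cos\vartheta}\ge1-\frac{4\pi}N.$$
The same argument applies to negative angles. All the points thus lie in four angular intervals of length $O(N^{-1/2})$, and these meet $O(\sqrt N)$ sectors. ∎

### 4.2 Piecewise convex and sparse regularization

The first model problem of [5] has $f(x)=|x_1|-|x_2|$, which has one break. The second is an image restoration model with $f=\lambda\|W\cdot\|_0$ for an orthogonal wavelet transform $W$, which has two breaks. Neither function is weakly convex. Both objectives are definable, so Theorem 10 applies to every bounded sequence of iterates under (4). The table lists the resulting upper bounds on $\alpha L$, rounded down.

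| $\beta$ | 0.2 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 |
|---|---|---|---|---|---|---|
| Condition (2) | 0.6 | 0.2 | none | none | none | none |
| Two breaks | 0.766 | 0.485 | 0.333 | 0.175 | 0.011 | none |
| One break | 0.922 | 0.719 | 0.585 | 0.437 | 0.279 | 0.113 |

These bounds are independent of the dimension and depend on $g$ only through $L$. The row for two breaks also covers projection onto the set of $s$-sparse vectors.

For the restoration model, (C4) extends the admissible inertial parameters to all $\beta<1$. Its step size bound is very small, so this extension is of qualitative interest only. We do not claim that (C3), (C4) or the numerical constant in $\varepsilon_K$ is optimal.
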